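\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathbf E}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Dimension growth and property A by counting records}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that polynomial, and even subexponential, dimension growth implies
Yu's property A by counting the records in a randomly ordered list. We also
give a short verification of Dranishnikov's wreath product examples.
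\end{abstract}

\maketitle

\section{Introduction}

One way to measure a metric space on a large scale is to cover it by uniformly
bounded sets with a large Lebesgue number $\lambda$, and to ask what
multiplicity $m$ this forces. If $m$ can be kept bounded, the space has finite
asymptotic dimension in the sense of Gromov \cite{Gr}. In general the dependence
of $m$ on $\lambda$ is called the dimension growth. Yu's property A \cite{Yu},
which for finitely generated groups implies the Novikov conjecture, asks instead
for probability measures that are supported near each point and vary slowly with
the point. A partition of unity turns a cover into such measures. The difficulty
is that up to $m$ of its terms change at once, so the obvious estimate is useful
only when $m$ is small compared with $\lambda$.

Informally, we get around this as follows. Put the members of the cover in a
list. At a point $x$, give each member the amount by which it improves the record
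for containing $x$ deeply. These amounts form a partition of unity, and only the
members that set a record have a nonzero term. A shuffled list of $m$ numbers has
about $\ln m$ records. So the obvious estimate applies after all, with $\ln m$ in
place of $m$.

Higson and Roe \cite{HR} derived property A from finite asymptotic dimension.
Dranishnikov \cite[Theorem 3.3]{Dr} derived it from polynomial dimension growth.
He normalizes the vector of distances to the complements of the members in
$\ell_p$, and returns to $\ell_1$ by H\"older's inequality. Two later proofs
reach subexponential growth. Ozawa \cite{Oz} averages uniform measures on nested
families of members, by a method he attributes to Kaimanovich. He compares the
families at nearby points, and bounds the resulting ratios by the
arithmetic--geometric mean inequality and a telescoping product. Oppenheim
\cite{Op} uses weights that are exponential in the distance to the complement.
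His argument can be shortened by skipping the intermediate invariant he studies,
but one must still tune the exponent to the multiplicity and estimate a quotient
by the total weight.

The proof in \S3 has no normalization, no ratios to estimate and no parameter to
tune. It rests on two facts: a maximum of $L$-Lipschitz functions is
$L$-Lipschitz, and a given one of $k$ objects comes first with probability $1/k$.
It applies to all metric spaces and quotes no other result.

Only the argument is offered as new, and its ingredients are known. Differences
of running maxima are a standard way to build partitions of unity (see
\cite[\S3.2]{Ch}), and the count of records is classical \cite{Re}. Random orders
and harmonic sums are used on metric spaces by Cohen \cite{Co}, by Calinescu,
Karloff and Rabani \cite{CKR}, and by Fakcharoenphol, Rao and Talwar \cite{FRT}.
Bounds logarithmic in the multiplicity are obtained by other means in
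\cite[Lemma 3.2]{Ba}, following \cite{JLS}, and in \cite{CF}. The closest earlier
work is \cite{Oz}: our averaged measures turn out to be a continuous version of
Ozawa's (Remark \ref{ozawa}).

Dranishnikov also showed that certain wreath products have polynomial dimension
growth \cite[Theorem 4.6]{Dr}. In \S4, which is independent of \S3, we obtain
this from one explicit cover. We do not address the converse problem, raised in
\cite{DS} and listed as open in \cite{GMRS}.

\begin{question}
Must a finitely generated group with property A have subexponential dimension
growth?
\end{question}

\section{Dimension growth of metric spaces}

Let $(X,\rho)$ be a metric space, and write $B_r(x)$ for the closed $r$-ball
about $x$. Let $\U$ be a cover of $X$ by nonempty sets. It is \emph{uniformly
bounded} if $\diam\U=\sup_{U\in\U}\diam U$ is finite. It has \emph{Lebesgue
number} $\lambda$ if each set of diameter at most $\lambda$ lies in a member.
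Its \emph{multiplicity} is the largest number of members that share a point.

\begin{definition}[\cite{Dr}]
The number $\ad_X(\lambda)+1$ is the least multiplicity of a uniformly bounded
cover of $X$ with Lebesgue number $\lambda$. The dimension growth of $X$ is
\emph{polynomial} if $\ad_X$ is bounded above by a polynomial, and
\emph{subexponential} if $\ln(\ad_X(\lambda)+1)/\lambda\to0$ as
$\lambda\to\infty$.
\end{definition}

Polynomial growth is in particular subexponential. Finitely generated groups
carry left-invariant word metrics. In \S4 only, we use the asymptotic dimension
$\asdim X=\sup_\lambda\ad_X(\lambda)$ and the standard inequality
$\asdim(X\times Y)\le\asdim X+\asdim Y$; see \cite{BD}.

\section{Property A}

We use the same form of the definition as \cite{Dr} and \cite{Oz}. Yu's original
form is treated in Remark \ref{yu}.

\begin{definition}
A metric space $X$ has \emph{property A} if there are probability vectors
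$a^n_x\in\ell_1(X)$, for $n\ge1$ and $x\in X$, such that
\begin{enumerate}
\item for each $n$ there is an $R$ with $\supp a^n_x\subset B_R(x)$ for all $x$;
\item for each $K$, $\ \sup_{\rho(x,y)\le K}\|a^n_x-a^n_y\|_1\to0$ as
$n\to\infty$.
\end{enumerate}
\end{definition}

A term in a list of nonnegative numbers is a \emph{record} if it is positive and
strictly larger than all earlier terms.

\begin{proposition}\label{records}
Let a finite list of nonnegative numbers, at most $m$ of them positive, be put in
uniformly random order. The expected number of records is at most $1+\ln m$.
\end{proposition}

\begin{proof}
Name the positive terms $t_1\ge t_2\ge\cdots$. To be a record, $t_k$ must come
first among $t_1,\dots,t_k$, which has probability $1/k$. Finally,
$1+\frac12+\dots+\frac1m\le1+\ln m$.
\end{proof}

\begin{theorem}\label{main}
Every metric space of subexponential dimension growth, and so every metric space
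of polynomial dimension growth, has property A.
\end{theorem}

\begin{proof}
Take a uniformly bounded cover $\U$ with Lebesgue number $2n$ and multiplicity
$m=\ad_X(2n)+1$. For $U\in\U$ let
\[
f_U(x)=\min\{1,\ \rho(x,X\setminus U)/n\},
\]
with $f_U=1$ if $U=X$. This function is $1/n$-Lipschitz and vanishes off $U$.
Also $\max_U f_U(x)=1$, because some member contains $B_n(x)$. Given a linear
order on $\U$, put
\[
\phi_U=\max_{V\le U}f_V-\max_{V<U}f_V\qquad(\max\emptyset=0).
\]
These functions are nonnegative and $2/n$-Lipschitz, and their sum telescopes to
$1$. Moreover $\phi_U(x)\ne0$ only when $f_U(x)$ is a record among the numbers
$f_V(x)$. So if $r(x)$ is the number of these records, then
\[
\sum_U|\phi_U(x)-\phi_U(y)|\le\bigl(r(x)+r(y)\bigr)\,\frac{2\rho(x,y)}{n}.
\tag{$*$}
\]

Now average over the order. The numbers $\phi_U(x)$ and $r(x)$ depend only on the
relative order of the members containing $x$, so their mean $\E$ may be taken over
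the orders of any finite subfamily that includes those members. Choose points
$p_U\in U$ and set
\[
a^n_x=\sum_U\E\,\phi_U(x)\ \delta_{p_U}.
\]
This is a probability vector supported within distance $\diam\U$ of $x$.
Averaging $(*)$ over the orders of the members containing $x$ or $y$, we get from
Proposition \ref{records}
\[
\|a^n_x-a^n_y\|_1\le\frac{4(1+\ln m)}{n}\,\rho(x,y).
\]
The coefficient tends to $0$ by hypothesis.
\end{proof}

A finitely generated group with property A satisfies the coarse Baum--Connes
conjecture \cite{Yu} and the Novikov conjecture \cite{HR,Hi}. This gives the
application made in \cite{Dr} and extended by \cite{Oz}.

\begin{corollary}
Both conjectures hold for finitely generated groups of subexponential dimension
growth.
\end{corollary}

\begin{remark}\label{yu}
Yu's definition asks for finite sets $A_x\subset B_R(x)\times\mathbb N$
containing $(x,1)$, with $|A_x\triangle A_y|/|A_x\cap A_y|$ uniformly small for
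$\rho(x,y)\le K$. Our vectors have at most $m$ nonzero entries, so rounding gives
such sets even without bounded geometry. Put $M=nm$ and
\[
A_x=\{(x,1)\}\cup\{(z,j)\mid 1\le j\le Ma^n_x(z)\}.
\]
Then $|A_x|\ge M(1-1/n)$ and
$|A_x\triangle A_y|\le M(\|a^n_x-a^n_y\|_1+4/n)$, so the ratio tends to $0$
uniformly for $\rho(x,y)\le K$.
\end{remark}

\begin{remark}\label{ozawa}
The proof needs no formula for the mean, but there is one. Let
$S_x(s)=\{V\mid f_V(x)>s\}$. Then $\phi_U(x)$ is the length of the set of
$s\in[0,1)$ for which $U$ is the first member of $S_x(s)$. Hence
\[
\E\,\phi_U(x)=\int_0^{f_U(x)}\frac{ds}{|S_x(s)|}.
\]
This is the formula of Littlechild and Owen \cite{LO} for the Shapley value of a
maximum. It exhibits $a^n_x$ as an average of uniform measures on nested
families, as in \cite{Oz}. The simplification comes from estimating before
averaging, when most of the terms are zero.
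\end{remark}

\section{Dimension growth of wreath products}

Let $G$ and $N$ be groups with finite symmetric generating sets $S$ and $T$. Their
restricted wreath product is
\[
W=\Bigl(\bigoplus_{b\in N}G_b\Bigr)\rtimes N,
\]
where $G_e=G$ and $G_b=bG_eb^{-1}$. It is generated by $S\cup T$. Let $v(r)$ be
the number of elements in the $r$-ball of $N$.

As in \cite{Dr}, we apply the product inequality to the copies of $G$ over a
ball. We then translate the resulting cover directly, which avoids the estimates
made there for group extensions and for distortion in nilpotent groups. Further
results on wreath products can be found in \cite{DS}.

\begin{theorem}
If $\asdim G\le d$, then for every integer $r\ge1$
\[
\ad_W(r)+1\le v(r)\bigl(d\,v(r)+1\bigr).
\]
In particular, if $N$ is nilpotent and $\asdim G<\infty$, then $W$ has polynomial
dimension growth.
\end{theorem}

\begin{proof}
Let $B$ be the $r$-ball about $e$ in $N$. Give $H=\bigoplus_{b\in B}G_b$ the word
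metric of the generators $bsb^{-1}$, $b\in B$, $s\in S$, and let $F$ be its
$r$-ball about $e$. Moving the letters from $T$ to the right end of a word shows
that the $r$-ball about $e$ in $W$ lies in $FB$.

Since $H\cong G^{v(r)}$, we have $\asdim H\le d\,v(r)$. Take a uniformly bounded
cover $\V$ of $H$ with Lebesgue number $2r$ and multiplicity at most
$d\,v(r)+1$. Let $\Sigma$ be a set of representatives of the left cosets of $H$
in $W$, and put
\[
\U=\{gVB\mid g\in\Sigma,\ V\in\V\}.
\]
The generators of $H$ have length at most $2r+1$ in $W$, so
$\diam\U\le(2r+1)\diam\V+2r$.

Write any $x\in W$ as $gh$ with $g\in\Sigma$ and $h\in H$. Some $V\in\V$ contains
$hF$, and then $B_r(x)\subset ghFB\subset gVB$. So $\U$ is a cover with Lebesgue
number $r$.

If $x\in gVB$, then $xb^{-1}\in gV$ for some $b\in B$. Each of the $v(r)$ choices
of $b$ determines $g$ and leaves at most $d\,v(r)+1$ choices of $V$. This bounds
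the multiplicity.

The last assertion follows because $v$ is bounded by a polynomial when $N$ is
nilpotent \cite{Wo}.
\end{proof}

For $G=N=\mathbb Z$ the group $W$ contains $\mathbb Z^k$ for every $k$. It
therefore has infinite asymptotic dimension, while Theorem \ref{main} applies to
it.

\end{document}
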